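\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\des}{des}
\newcommand{\lr}{\preccurlyeq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Ratio Inequalities for $h$-Vectors]
{Ratio Inequalities for $h$-Vectors of Rank Selections and Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequalities $h_0/h_d \leq h_1/h_{d-1} \leq \cdots \leq h_d/h_0$
of Athanasiadis and Tzanaki. We show that if they hold for a Boolean cell
complex with positive $h$-vector, then they hold for the order complex of
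every rank-selected subposet of its face poset. For the boundary of a simplex
this answers a question of Athanasiadis, Douvropoulos and
Kalampogia-Evangelinou on permutations with restricted descent set.

The inequalities are known to fail for some doubly Cohen--Macaulay complexes.
We show that they hold for the second barycentric subdivision of every such
complex, and that in each dimension at least $8$ they can fail for the first.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the chain of inequalities
\begin{equation}\label{AT}
\frac{h_0}{h_d} \leq \frac{h_1}{h_{d-1}} \leq \cdots \leq
\frac{h_{d-1}}{h_1} \leq \frac{h_d}{h_0}
\end{equation}
for the $h$-vector of a $(d-1)$-dimensional complex. It strengthens the
inequalities $h_i \leq h_{d-i}$ for $i \leq d/2$. Athanasiadis and Tzanaki
\cite[Question 7.2]{AT} asked whether \eqref{AT} holds for all doubly
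Cohen--Macaulay complexes, and Larson and Stapledon \cite{LS} found that it
does not. Athanasiadis, Douvropoulos and Kalampogia-Evangelinou
\cite[Section 3]{ADK} asked whether it holds for the rank-selected subposets
of a Boolean lattice, and named this as a main motivation for their paper.

Our main result, Theorem \ref{main}, answers the latter question
affirmatively. It shows more generally that \eqref{AT} passes from a Boolean
cell complex to every rank selection of its face poset. In Theorem
\ref{iterated} we return to arbitrary doubly Cohen--Macaulay complexes and
determine the least number of barycentric subdivisions that always forces
\eqref{AT}. This number is two.

We now fix terminology. Write $[n]=\{1,\ldots,n\}$. A Boolean cell complex is
a finite regular CW-complex $\Delta$ in which the faces of each closed cell,
including the empty face, form a Boolean lattice. Simplicial complexes are
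examples. The rank of a face is its dimension plus one. If $\Delta$ has
dimension $d-1$ and $f_{i-1}$ faces of rank $i$, its $h$-polynomial is
$$h^\Delta(x)=\sum_{i=0}^d h_i^\Delta x^i=\sum_{i=0}^d f_{i-1}x^i(1-x)^{d-i}.$$
For nonempty $T\subseteq[d]$, let $\sd_T(\Delta)$ be the simplicial complex of
chains of faces of $\Delta$ whose ranks lie in $T$. It has dimension $|T|-1$.
The case $T=[d]$ is the barycentric subdivision $\sd(\Delta)$, and $\sd^n$
denotes its $n$-th iterate. A simplicial complex is doubly Cohen--Macaulay
over a field if it is Cohen--Macaulay and the deletion of any vertex leaves a
Cohen--Macaulay complex of the same dimension.

For a polynomial $p$ we write $p_i$ for the coefficient of $x^i$, with $p_i=0$
for $i<0$. When a degree bound $d$ is understood we put $p^*(x)=x^dp(1/x)$,
and call $p$ symmetric if $p^*=p$. For polynomials with non-negative
coefficients we use the likelihood ratio order
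$$p\lr q \quad\Longleftrightarrow\quad p_iq_j\geq p_jq_i \ \text{ for all } i<j .$$
If $h_0,\ldots,h_d$ are positive, then \eqref{AT} says exactly that
$h^*\lr h$.

\section{The $h$-Vector of a Rank Selection}

For $\sigma\in S_n$ let $D(\sigma)=\{i\in[n-1]:\sigma(i)>\sigma(i+1)\}$ and
$\des(\sigma)=|D(\sigma)|$. Let $I_n$ be the set of integer sequences
$u=(u_1,\ldots,u_n)$ with $0\leq u_i\leq i-1$, and put
$D(u)=\{i\in[n-1]:u_i<u_{i+1}\}$. The rule
$u_i=|\{j<i:\sigma(j)>\sigma(i)\}|$ is a bijection $S_n\to I_n$ under which
$D(\sigma)=D(u)$ and $u_n=n-\sigma(n)$.

The following formula is known. The count behind it appears, for instance, in
the proof of \cite[Theorem 2.2]{BW}.

\begin{lemma}\label{formula}
Let $\Delta$ be a $(d-1)$-dimensional Boolean cell complex and let
$\emptyset\neq T\subseteq[d]$. Then
$$h^{\sd_T(\Delta)}(x)=\sum_{u\in I_{d+1},\ D(u)\subseteq T}
h^\Delta_{u_{d+1}}\,x^{|D(u)|}.$$
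\end{lemma}

\begin{proof}
Let $\alpha(S)$ be the number of chains of faces with set of ranks
$S=\{s_1<\cdots<s_k\}$. For $k\geq1$ we have $\alpha(S)=Mf_{s_k-1}$, where
$$M=\frac{s_k!}{s_1!\,(s_2-s_1)!\cdots(s_k-s_{k-1})!}.$$
There are $M\binom{d-r}{d-s_k}$ permutations $\sigma\in S_{d+1}$ with
$D(\sigma)\subseteq S$ and $\sigma(d+1)=d+1-r$. Since
$f_{s-1}=\sum_r\binom{d-r}{d-s}h_r^\Delta$, it follows that
$\alpha(S)=\sum_{D(u)\subseteq S}h^\Delta_{u_{d+1}}$. This also holds for
$S=\emptyset$. Substituting into
$$h^{\sd_T(\Delta)}(x)=\sum_{S\subseteq T}\alpha(S)\,x^{|S|}(1-x)^{|T|-|S|}$$
and summing first over the sets $S$ with $D(u)\subseteq S\subseteq T$ gives the
claim.
\end{proof}

Next we record the standard properties of $\lr$ that we need.

\begin{lemma}\label{basic}
Let all polynomials below have non-negative coefficients.
\begin{itemize}
\item[(i)] We have $p\lr p$. If $p\lr q$, then $xp\lr xq$. If
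$p^{(i)}\lr q^{(j)}$ for all $i,j$, then every non-negative combination of the
$p^{(i)}$ is $\lr$ every non-negative combination of the $q^{(j)}$.
\item[(ii)] If $p\lr q\lr r$ and $q\neq0$, then $p\lr r$.
\item[(iii)] If $p\lr xp$, then the coefficients of $p$ are log-concave and
have no internal zeros.
\item[(iv)] If $f^{(i)}\lr f^{(j)}$ for all $i\leq j$ and $a\lr b$, then
$\sum_i a_if^{(i)}\lr\sum_i b_if^{(i)}$.
\item[(v)] If $p\lr q$ and $p(1)=q(1)=1$, then
$\sum_{i\geq t}p_i\leq\sum_{i\geq t}q_i$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $p_iq_j-p_jq_i$ is bilinear.

For (ii), let $i<j$. We may assume $p_jr_i>0$. If $q_l>0$ for some $l<j$, then
$p\lr q$ gives $q_j>0$. If $q_l>0$ for some $l>i$, then $q\lr r$ gives
$q_i>0$. As $q\neq0$, these two implications show that both $q_i$ and $q_j$
are positive. Now multiply $p_iq_j\geq p_jq_i$ by $q_ir_j\geq q_jr_i$ and
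cancel.

The hypothesis of (iii) reads $p_ip_{j-1}\geq p_{i-1}p_j$ for $i<j$, which
gives both assertions. Part (iv) is the Cauchy--Binet formula for $2\times2$
minors. For (v), sum the inequalities $p_iq_j\geq p_jq_i$ over $i<t\leq j$.
\end{proof}

Call a sequence $(f^{(0)},\ldots,f^{(m)})$ of polynomials with non-negative
coefficients \emph{cyclically ordered} if
$$f^{(i)}\lr f^{(j)}\lr xf^{(i)}\qquad\text{for all } i\leq j.$$
Zero entries are allowed. By Lemma \ref{basic}(ii) we then have
$f^{(i)}\lr xf^{(j)}$ for all $i$ and $j$. Hence every non-negative
combination $f$ of the $f^{(i)}$ satisfies $f\lr xf$.

The next lemma is the coefficientwise counterpart of the recurrences for
interlacing sequences used in \cite{SV} and \cite{ADK}.

\begin{lemma}\label{step}
Let $(f^{(0)},\ldots,f^{(m)})$ be cyclically ordered, and let $(w^+,w^-)$ be
one of $(x,1)$, $(1,0)$, $(0,1)$. Then the sequence
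$$g^{(k)}=w^+\sum_{i<k}f^{(i)}+w^-\sum_{i\geq k}f^{(i)},\qquad 0\leq k\leq m+1,$$
is cyclically ordered.
\end{lemma}

\begin{proof}
Fix $k\leq l$. Let $A$, $B$, $C$ be the sums of the $f^{(i)}$ over $i<k$, over
$k\leq i<l$ and over $i\geq l$, respectively. Then $A\lr B$, $A\lr C$ and
$B\lr C$. Moreover $P\lr xQ$ for all $P,Q\in\{A,B,C\}$.

For the weights $(1,0)$ we need $A\lr A+B\lr xA$, and for $(0,1)$ we need
$B+C\lr C\lr x(B+C)$. Both follow from Lemma \ref{basic}(i).

For the weights $(x,1)$ put $G=xA+C$, so that $g^{(k)}=B+G$ and
$g^{(l)}=xB+G$. We have $B\lr G$ and $G\lr xB$. We also have $G\lr xG$. Here
the only relation not already listed is $C\lr x^2A$, which is trivial for
$A=0$ and otherwise follows from $C\lr xA\lr x^2A$. Lemma \ref{basic}(i) now
gives $B+G\lr xB+G\lr x(B+G)$.
\end{proof}

To compare the polynomial of Lemma \ref{formula} with its reverse, we allow
descents to be forced as well as forbidden. A \emph{pattern} is a word
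$\varepsilon\in\{\bullet,+,-\}^d$. Attach to position $i$ the pair
$(w_i^+,w_i^-)=(x,1)$, $(1,0)$ or $(0,1)$, according as
$\varepsilon_i=\bullet$, $+$ or $-$. Put $w_i(u,v)=w_i^+$ if $u<v$, and
$w_i(u,v)=w_i^-$ otherwise. For a polynomial $c$ of degree at most $d$ with
non-negative coefficients, set
$$F(\varepsilon,c)=\sum_{u\in I_{d+1}}c_{u_{d+1}}\prod_{i=1}^d w_i(u_i,u_{i+1}).$$
Define $L_i(u)$ and $R_i(u)$ for $1\leq i\leq d+1$ and $0\leq u\leq i-1$ by
\begin{align*}
L_1(0)&=1, & L_{i+1}(v)&=\sum_{u=0}^{i-1}L_i(u)\,w_i(u,v),\\
R_{d+1}(v)&=c_v, & R_i(u)&=\sum_{v=0}^{i}w_i(u,v)\,R_{i+1}(v).
\end{align*}
For every $i\in[d]$ we then have
\begin{equation}\label{cut}
F(\varepsilon,c)=\sum_{u,v}L_i(u)\,w_i(u,v)\,R_{i+1}(v)=\sum_{v=0}^d c_vL_{d+1}(v),
\end{equation}
and neither $L_i$ nor $R_{i+1}$ depends on $\varepsilon_i$.

\begin{corollary}\label{ordered}
For every pattern $\varepsilon$, every $c$ and every $i$, the sequences
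$$(L_i(0),\ldots,L_i(i-1))\qquad\text{and}\qquad(R_i(i-1),\ldots,R_i(0))$$
are cyclically ordered.
\end{corollary}

\begin{proof}
Any sequence of non-negative constants is cyclically ordered, which covers
$L_1$ and $R_{d+1}$. The recurrence for $L$ is that of Lemma \ref{step}. For
$R$, apply the lemma to $f^{(j)}=R_{i+1}(i-j)$, $0\leq j\leq i$, and note that
$R_i(u)=g^{(i-u)}$.
\end{proof}

\section{Main Result}

\begin{theorem}\label{main}
Let $\Delta$ be a $(d-1)$-dimensional Boolean cell complex whose
$h$-polynomial $h$ has non-negative coefficients and satisfies $h^*\lr h$. Let
$T\subseteq[d]$ have $r\geq1$ elements, and put $H=h^{\sd_T(\Delta)}$. Then
$H_0,\ldots,H_r$ are positive and
$$\frac{H_0}{H_r}\leq\frac{H_1}{H_{r-1}}\leq\cdots\leq\frac{H_r}{H_0}.$$
\end{theorem}

The reverse of $H$ arises by forcing the descents that $H$ forbids. We pass
from one polynomial to the other one position at a time, and the following
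lemma controls each step. The second half of its proof is the discrete case of
Efron's monotonicity theorem \cite{Ef}, which we include for completeness.

\begin{lemma}\label{switch}
If $(L(0),\ldots,L(m))$ and $(R(m'),\ldots,R(0))$ are cyclically ordered, then
$$\sum_{u<v}L(u)R(v)\ \lr\ \sum_{u\geq v}L(u)R(v).$$
\end{lemma}

\begin{proof}
We may assume that $\ell=\sum_uL(u)$ and $\rho=\sum_vR(v)$ are nonzero. Take
independent pairs of random variables $(U,X)$ and $(V,Y)$ with
$$\Pr(U=u,\,X=a)=\frac{L(u)_a}{\ell(1)},\qquad
\Pr(V=v,\,Y=b)=\frac{R(v)_b}{\rho(1)}.$$
Since $\ell\lr x\ell$ and $\rho\lr x\rho$, the supports of $X$, $Y$ and $X+Y$
are intervals of integers.

The matrix $(L(u)_a)_{u,a}$ has non-negative $2\times2$ minors. By Lemma
\ref{basic}(v), the law of $U$ given $X=a$ therefore increases stochastically
with $a$. In the same way, the law of $V$ given $Y=b$ decreases stochastically
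with $b$. Hence
$$\theta(a,b)=\Pr(U\geq V\mid X=a,\ Y=b)$$
is weakly increasing in each variable on the product of the supports.

Let $k$ and $k+1$ lie in the support of $X+Y$. Write $X_k$ for a variable with
the law of $X$ given $X+Y=k$. This law is proportional to $\ell_a\rho_{k-a}$.
From $\rho\lr x\rho$ we get
$$\rho_{k-a}\,\rho_{k+1-a'}\geq\rho_{k-a'}\,\rho_{k+1-a}\qquad(a<a'),$$
so $X_k$ is stochastically at most $X_{k+1}$. Exchanging the roles of $X$ and
$Y$ shows that $X_{k+1}$ is stochastically at most $X_k+1$. Realize both
variables as quantiles of one uniform random variable. Then
$X_k\leq X_{k+1}\leq X_k+1$ almost surely, and so
$$\theta(X_k,\,k-X_k)\leq\theta(X_{k+1},\,k+1-X_{k+1}).$$
Taking expectations, we see that $\Pr(U\geq V\mid X+Y=k)$ is weakly increasing
in $k$.

Let $p$ and $q$ be the left and right sides in the statement. We have shown
that $q_k/(p_k+q_k)$ is weakly increasing on the support of $p+q$. Thus
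$p\lr q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varepsilon^+$ and $\varepsilon^-$ be the patterns that have $\bullet$ on
$T$ and, outside $T$, only the letter $+$ or only the letter $-$. Lemma
\ref{formula} says that $H=F(\varepsilon^-,h)$. The involution
$u_i\mapsto i-1-u_i$ of $I_{d+1}$ replaces $D(u)$ by its complement in $[d]$
and $u_{d+1}$ by $d-u_{d+1}$. Therefore
\begin{equation}\label{reverse}
x^rH(1/x)=F(\varepsilon^+,h^*).
\end{equation}

By \eqref{cut}, Corollary \ref{ordered} and Lemma \ref{basic}(iv), the
hypothesis $h^*\lr h$ gives
$$F(\varepsilon^+,h^*)\lr F(\varepsilon^+,h).$$
Next, suppose that $\varepsilon'$ is obtained from a pattern $\varepsilon$ by
changing a letter $+$ in position $i$ to $-$. By \eqref{cut},
$$F(\varepsilon,h)=\sum_{u<v}L_i(u)R_{i+1}(v),\qquad
F(\varepsilon',h)=\sum_{u\geq v}L_i(u)R_{i+1}(v).$$
Corollary \ref{ordered} and Lemma \ref{switch} give
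$F(\varepsilon,h)\lr F(\varepsilon',h)$. Changing the letters outside $T$ one
by one, we obtain a chain
$$F(\varepsilon^+,h^*)\lr F(\varepsilon^+,h)\lr\cdots\lr F(\varepsilon^-,h).$$

To apply transitivity we check that $F(\varepsilon,h)\neq0$ for every pattern
$\varepsilon$. We have $h_0=1$, and $h^*\lr h$ gives $h_d^2\geq h_0^2$, so
$h_d>0$. Every subset of $[d]$ is the descent set of a permutation in
$S_{d+1}$ whose last letter is $1$ or $d+1$. Indeed, realize the descents in
$[d-1]$ on the first $d$ letters, and append a smallest or a largest letter.
The corresponding $u$ has $u_{d+1}\in\{0,d\}$, so it contributes a nonzero term
for any pattern compatible with that descent set.

Lemma \ref{basic}(ii) and \eqref{reverse} now yield $x^rH(1/x)\lr H$. As
$H_0=1$, this forces $H_r>0$. Finally, $H\lr xH$ by \eqref{cut} and Corollary
\ref{ordered}. So $H$ has no internal zeros, and $H_0,\ldots,H_r$ are all
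positive.
\end{proof}

The case $T=[d]$ of Theorem \ref{main} is due to Mu and Welker \cite{MW}, who
derive it from the non-negativity of the $2\times2$ minors of the matrix
taking $h^\Delta$ to $h^{\sd(\Delta)}$. That argument is the first link of the
chain above. The remaining links are needed as soon as a rank is omitted.

We can now answer part (b) of the question that closes \cite[Section 3]{ADK}.

\begin{corollary}\label{boolean}
Let $T\subseteq[n-1]$ have $r\geq1$ elements, and let $h_i(T)$ be the number of
$\sigma\in S_n$ with $D(\sigma)\subseteq T$ and $\des(\sigma)=i$. Then
$$\frac{h_0(T)}{h_r(T)}\leq\frac{h_1(T)}{h_{r-1}(T)}\leq\cdots\leq
\frac{h_r(T)}{h_0(T)}.$$
\end{corollary}

\begin{proof}
Let $\Delta$ be the boundary of a simplex with $n$ vertices. Then $d=n-1$ and
$h^\Delta=1+x+\cdots+x^d$. By Lemma \ref{formula} the $h_i(T)$ form the
$h$-vector of $\sd_T(\Delta)$, and Theorem \ref{main} applies.
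\end{proof}

Theorem \ref{main} applies in the same way to every Boolean cell complex with
non-negative symmetric $h$-vector, and in particular to every simplicial
sphere.

The polynomials $\sum_ih_i(T)x^i$ have only real zeros \cite{ADK}. One might
hope to prove Corollary \ref{boolean} by showing that each of them interlaces
with its reverse, but this is false.

\begin{example}
For $n=6$ and $T=\{2,4\}$ the polynomial is $1+28x+61x^2$. Both of its zeros
lie in $(-1,0)$, so both zeros of its reverse lie in $(-\infty,-1)$.
\end{example}

\section{Iterated Subdivisions}

We now drop the hypothesis that $\Delta$ itself satisfies \eqref{AT}.

\begin{theorem}\label{iterated}
Fix a field.
\begin{itemize}
\item[(i)] If $\Delta$ is a doubly Cohen--Macaulay simplicial complex, then the
$h$-vector of $\sd^n(\Delta)$ is positive and satisfies \eqref{AT} for every
$n\geq2$.
\item[(ii)] For every $d\geq9$ there is a doubly Cohen--Macaulay simplicial
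complex $\Delta$ of dimension $d-1$ such that the $h$-vector of $\sd(\Delta)$
violates \eqref{AT}.
\end{itemize}
\end{theorem}

The proof needs three lemmas. The first describes the transformation
$h^\Delta\mapsto h^{\sd(\Delta)}$. For $d\geq0$ and $0\leq r\leq d$, let
$P_{d,r}$ be the polynomial $L_{d+1}(r)$ for the pattern
$\bullet\cdots\bullet$. For $\deg c\leq d$ put
$$E_d(c)=\sum_{r=0}^dc_rP_{d,r},\qquad
Z_d(c;m)=\sum_{r=0}^dc_r\,m^r(m+1)^{d-r}.$$
By Lemma \ref{formula} we have $h^{\sd(\Delta)}=E_d(h^\Delta)$. We use two
results of Brenti and Welker \cite[Section 3]{BW}. The first is the identity
\begin{equation}\label{series}
\sum_{m\geq0}Z_d(c;m)\,x^m=\frac{E_d(c)}{(1-x)^{d+1}}.
\end{equation}
The second is that $E_d(c)$ has only real zeros whenever $c\neq0$ has
non-negative coefficients.

By \eqref{series}, for $d\geq1$ the polynomial $A_d=P_{d,0}$ is the Eulerian
polynomial and $P_{d,d}=xA_d$. Recall that $A_d$ has positive coefficients and
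is symmetric of degree $d-1$.

\begin{lemma}\label{transform}
The maps $E_d$ have the following properties.
\begin{itemize}
\item[(i)] $E_d(c^*)=E_d(c)^*$, and $E_d((x-1)b)=(x-1)E_{d-1}(b)$ for
$\deg b\leq d-1$.
\item[(ii)] If $c$ and $c'$ have non-negative coefficients and $c\lr c'$, then
$E_d(c)\lr E_d(c')$.
\item[(iii)] If $c$ has non-negative coefficients, then $E_d(c)\lr xE_d(c)$.
For $d\geq1$ we also have $A_d\lr E_d(c)\lr xA_d$.
\item[(iv)] $A_{d-1}\lr A_d$ for $d\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
The first identity in (i) comes from the involution $u_i\mapsto i-1-u_i$. The
second follows from \eqref{series}, because $Z_d((x-1)b;m)=-Z_{d-1}(b;m)$. The
sequence $(P_{d,0},\ldots,P_{d,d})$ is cyclically ordered by Corollary
\ref{ordered}, which gives (ii) and (iii). For (iv), note that
$A_d=P_{d,0}=\sum_rP_{d-1,r}$ and apply (iii).
\end{proof}

For a polynomial $h$ of degree at most $d$, define $s$ and $b$ by
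\begin{equation}\label{split}
s=h+h^*,\qquad (x-1)b=h-h^*.
\end{equation}
Then $s$ and $b$ are symmetric with respect to the degree bounds $d$ and
$d-1$. If $h_0,\ldots,h_d$ are positive, then
$$\frac{h_k}{h_{d-k}}=\frac{1-\varphi_k}{1+\varphi_k},
\qquad\text{where}\quad \varphi_k=\frac{b_k-b_{k-1}}{s_k}\in(-1,1).$$
So \eqref{AT} holds if and only if
$\varphi_0\geq\varphi_1\geq\cdots\geq\varphi_d$. By Lemma \ref{transform}(i),
replacing $h$ by $E_d(h)$ replaces $(s,b)$ by $(E_d(s),E_{d-1}(b))$.

We use two known facts about doubly Cohen--Macaulay complexes; see
\cite[Section III.3]{St2} for both. The property depends only on the
homeomorphism type of the complex (Walker \cite{Wa}). It also implies that the
canonical module of the Stanley--Reisner ring is generated in degree zero
(Baclawski \cite{Ba}). The next lemma is a known consequence, and the argument
for $b$ is Stanley's \cite{St1}.

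\begin{lemma}\label{level}
Let $h$ be the $h$-polynomial of a doubly Cohen--Macaulay complex of dimension
$d-1\geq0$. Then $h_0,\ldots,h_d$ are positive, $h_{d-1}\leq h_1h_d$, and the
polynomial $b$ of \eqref{split} has non-negative coefficients.
\end{lemma}

\begin{proof}
We may assume that the field is infinite. Let $R$ be the Stanley--Reisner ring
and $\omega$ its canonical module, which has Hilbert series $h^*/(1-x)^d$.

Modulo a linear system of parameters, $\omega$ becomes a module over a
polynomial ring in $h_1$ variables. It is generated by $h_d$ elements of
degree zero, and its degree one part has dimension $h_{d-1}$. Hence $h_d>0$
and $h_{d-1}\leq h_1h_d$. Since $(h_0,\ldots,h_d)$ is the Hilbert function of a
standard graded algebra, all its entries are positive.

A general element of $\omega_0$ is nonzero in the localization of $\omega$ at
each minimal prime of $R$. As $R$ is reduced, such an element has zero
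annihilator. It therefore defines a degree-preserving injection $R\to\omega$.
The cokernel has Hilbert series $b/(1-x)^{d-1}$. Unless it is zero, it has
depth at least $d-1$, and so it is Cohen--Macaulay of dimension $d-1$. In
either case $b$ has non-negative coefficients.
\end{proof}

The last lemma compares two explicit polynomials. They will bound the
transforms of all possible $b$ and $s$ from opposite sides.

\begin{lemma}\label{extreme}
Let $d\geq5$, and put $Y=E_{d-1}(xA_{d-1})$ and $U=E_d(A_{d-1})$. If $k\geq1$
and $2k+3\leq d$, then $Y_k$, $Y_{k+1}$, $U_k$, $U_{k+1}$ are positive and
$$\frac{U_k}{Y_k}\leq\frac{U_{k+1}}{Y_{k+1}}.$$
\end{lemma}

\begin{proof}
Put $W=E_{d-2}(A_{d-1})$ and $\Psi(m)=Z_{d-2}(A_{d-1};m)$. By Lemma
\ref{transform}, $W$ is symmetric of degree $d-2$ and log-concave without
internal zeros, and $W_0=1$. So $W_0,\ldots,W_{d-2}$ are positive, and
$2k+3\leq d$ implies
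\begin{equation}\label{increase}
W_{k-2}\leq W_{k-1}\leq W_k\leq W_{k+1}.
\end{equation}

Under \eqref{series}, the polynomials $W$, $Y$ and $U$ correspond to $\Psi$,
$m\Psi$ and $(m+1)^2\Psi=(m+2)\cdot m\Psi+\Psi$. Multiplication by $m$ acts on
generating series as $x\,\frac{d}{dx}$. Comparing coefficients gives
\begin{align*}
Y_j&=jW_j+(d-j)W_{j-1},\\
U_j&=(j+2)Y_j+(d-j-1)Y_{j-1}+W_j-2W_{j-1}+W_{j-2}.
\end{align*}
In particular $Y_0=0$, and $Y_1,\ldots,Y_{d-1}$ are positive. Also $U_j>0$ for
$0\leq j\leq d-1$, because $U$ is coefficientwise at least $P_{d,0}=A_d$. For
$1\leq j\leq d-1$ we can write $U_j/Y_j=j+2+t_j+e_j$, where
$$t_j=\frac{(d-j-1)Y_{j-1}}{Y_j},\qquad e_j=\frac{W_j-2W_{j-1}+W_{j-2}}{Y_j}.$$
We must show that
\begin{equation}\label{goal}
1+(t_{k+1}-t_k)+(e_{k+1}-e_k)\geq0.
\end{equation}
From \eqref{increase} we get
$$e_k\leq\frac{W_k}{Y_k}\leq\frac1k,\qquad
e_{k+1}\geq-\frac{W_k}{Y_{k+1}}\geq-\frac1d.$$

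If $k=1$, then $t_1=0$ and $t_2=(d-3)Y_1/Y_2\geq W_1/Y_2\geq-e_2$. Together
with $e_1\leq1$ this proves \eqref{goal}.

If $k\geq2$, then $e_{k+1}-e_k\geq-\frac12-\frac1d>-1$, so it suffices to show
that $t_k\leq t_{k+1}$. The polynomial $Y/x$ has degree $d-2$ and only real
zeros. By Newton's inequalities,
$$\nu_j=\frac{(d-j)Y_{j-1}}{(j-1)Y_j}$$
is weakly increasing for $2\leq j\leq d-1$. Since $k\leq d-k-1$, we conclude
that
$$t_k\leq(k-1)\nu_k\leq\Bigl(k-\frac{k}{d-k-1}\Bigr)\nu_{k+1}=t_{k+1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{iterated}]
(i) By Theorem \ref{main} with $T=[d]$, it suffices to treat $n=2$. Let $s$ and
$b$ be attached to $h^\Delta$ by \eqref{split}. Both have non-negative
coefficients by Lemma \ref{level}. Put
$$S=E_d(E_d(s)),\qquad B=E_{d-1}(E_{d-1}(b)),\qquad
\varphi_k=\frac{B_k-B_{k-1}}{S_k}.$$
The complex $\sd^2(\Delta)$ is doubly Cohen--Macaulay, so its $h$-vector is
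positive, and hence so are $S_0,\ldots,S_d$. We must show that
$\varphi_k\geq\varphi_{k+1}$ for $0\leq k\leq d-1$. Since
$\varphi_{d-k}=-\varphi_k$, we may assume that $2k\leq d-1$.

For $k=0$ the claim is the inequality $h_{d-1}\leq h_1h_d$ of Lemma
\ref{level}, applied to $\sd^2(\Delta)$.

Let $k\geq1$. By Lemma \ref{transform}, $B$ is symmetric about $(d-1)/2$ and
log-concave without internal zeros. Thus $B_{k-1}\leq B_k$, so that
$\varphi_k\geq0$. If $B_{k+1}\leq B_k$, then $\varphi_{k+1}\leq0$ and we are
done. This is always the case when $2k+2\geq d$. So we may assume that
$2k+3\leq d$ and $B_{k+1}>B_k$.

By Lemma \ref{transform}(iii) and (iv),
$$E_{d-1}(b)\lr xA_{d-1}\qquad\text{and}\qquad A_{d-1}\lr A_d\lr E_d(s).$$
Applying Lemma \ref{transform}(ii) we obtain $B\lr Y$ and $U\lr S$, with $Y$
and $U$ as in Lemma \ref{extreme}. Hence each of the three factors in
$$\frac{B_j}{S_j}=\frac{B_j}{Y_j}\cdot\frac{Y_j}{U_j}\cdot\frac{U_j}{S_j}$$
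weakly decreases as $j$ passes from $k$ to $k+1$. In particular $B_k>0$. By
log-concavity $B_{k-1}/B_k\leq B_k/B_{k+1}<1$, and therefore
$$\varphi_{k+1}=\frac{B_{k+1}}{S_{k+1}}\Bigl(1-\frac{B_k}{B_{k+1}}\Bigr)
\leq\frac{B_k}{S_k}\Bigl(1-\frac{B_{k-1}}{B_k}\Bigr)=\varphi_k.$$

(ii) Let $Q$ be the boundary complex of the cyclic polytope of dimension $d-1$
with $v$ vertices. Its $h$-polynomial $q$ is symmetric of degree $d-1$, and
$q_i=\binom{v-d+i}{i}$ for $i\leq j:=\lfloor(d-1)/2\rfloor$. As in \cite{LS},
form the join of $Q$ with three isolated points. This complex is doubly
Cohen--Macaulay and has $h$-polynomial $(1+2x)q$.

Let $\Delta$ be obtained from it by $N$ successive stellar subdivisions of
facets. Then $\Delta$ is doubly Cohen--Macaulay, and each subdivision adds
$g=x+x^2+\cdots+x^{d-1}$ to the $h$-polynomial. So for $\Delta$ we have
$$b=q,\qquad s=3(1+x)q+2Ng.$$
Put $B=E_{d-1}(q)$ and $S=E_d(s)$. We shall choose $v$ and $N$ so that
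\begin{equation}\label{violate}
B_1>B_0\qquad\text{and}\qquad\frac{B_2-B_1}{B_1-B_0}>\frac{S_2}{S_1}.
\end{equation}
This gives $\varphi_2>\varphi_1$ for $\sd(\Delta)$, which violates \eqref{AT}.

As $v\to\infty$, the polynomial $Z_{d-1}(q;m)/q_j$ tends to $m^j(m+1)^j$ if
$d$ is odd, and to $m^j(m+1)^j(2m+1)$ if $d$ is even. By \eqref{series} it
follows that $B_1>B_0$ for large $v$, and that
$$\frac{B_2-B_1}{B_1-B_0}\longrightarrow\lambda_d-d-1,\qquad
\lambda_d=\begin{cases}3^j&\text{if $d$ is odd,}\\
5\cdot3^{j-1}&\text{if $d$ is even.}\end{cases}$$
For fixed $v$ and $N\to\infty$, equation \eqref{series} gives
$S_2/S_1\to\kappa_d-d-1$, where
$$\kappa_d=\frac{Z_d(g;2)}{Z_d(g;1)}=\frac{2\cdot3^d-3\cdot2^d}{2^d-2}
<2\Bigl(\frac32\Bigr)^d.$$
Now $\lambda_9=81>2(3/2)^9$ and $\lambda_{10}=135>2(3/2)^{10}$, while
$\lambda_{d+2}=3\lambda_d$. Hence $\lambda_d>\kappa_d$ for all $d\geq9$.
Choosing first $v$ and then $N$ large enough, we obtain \eqref{violate}.
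\end{proof}

Theorem \ref{iterated}(i) and Theorem \ref{main} combine to give the
following.

\begin{corollary}
Let $\Delta$ be a doubly Cohen--Macaulay simplicial complex of dimension $d-1$.
For $n\geq2$ and nonempty $T\subseteq[d]$, the $h$-vector of
$\sd_T(\sd^n(\Delta))$ satisfies \eqref{AT} with $|T|$ in place of $d$.
\end{corollary}

\begin{remark}
The counterexamples of Larson and Stapledon \cite{LS} are joins of three points
with the boundary of a simplicial polytope whose $h$-vector is not
log-concave. The complexes $\sd(\Delta)$ in Theorem \ref{iterated}(ii) are
order complexes, hence flag and balanced, and their $h$-polynomials have only
real zeros by \cite{BW}. So \eqref{AT} can fail for a doubly Cohen--Macaulay
complex that has all of these further properties.
\end{remark}

The argument for part (i) uses the second subdivision only when $d\geq5$. For
$d\leq4$ it therefore proves \eqref{AT} for $\sd(\Delta)$ as well.

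\begin{question}
Does \eqref{AT} hold for the first barycentric subdivision of every doubly
Cohen--Macaulay complex when $5\leq d\leq8$?
\end{question}

Our methods say nothing about the following family before it is subdivided.

\begin{problem}
Decide whether \eqref{AT} holds for the independence complex of every matroid
without coloops.
\end{problem}

\end{document}
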